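\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{informaltheorem}{Informal Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ba}{\bm{a}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title{Computing Electrostatic Equilibria with a Single Rational Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding a point where the forces exerted by $n$ fixed charges nearly cancel. Ghosh, Goldberg and Hollender showed that, in constant dimension, it can be solved in time polynomial in the input size and the number of bits of accuracy. Their proof covers the domain by a grid with many scales, bounds the derivatives of the potential of every order, and solves a system of Taylor polynomials in each cell.

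We give a short proof of the same theorem that needs no grid and no Taylor expansion. A classical product due to Newman yields one rational function that approximates the force at all relevant scales simultaneously. Clearing its denominator turns the whole problem into one system of polynomial inequalities in the original variables.
\end{abstract}

\section{Introduction}

Fix $n$ point charges, of either sign, in $d$-dimensional space. Each of them pushes or pulls a test particle with a strength proportional to the inverse square of their distance. An \emph{equilibrium point} is a position at which these forces sum to zero. Such points may have irrational coordinates, so one asks instead for a point of a given bounded domain where the total force is at most $\eps$. Ghosh, Goldberg and Hollender~\cite{GGH26} proved that this task is tractable even for exponentially small $\eps$.

\begin{informaltheorem}[\cite{GGH26}]
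In any fixed dimension, the search for an $\eps$-approximate equilibrium point in a given polytope takes time polynomial in $\log(1/\eps)$ and the size of the instance.
\end{informaltheorem}

\paragraph{\bf Contribution.}
We give a simpler proof of this result in its full form, Theorem~\ref{thm:main} below. The earlier proof goes through a theory of ``well-behaved'' functions. It constructs a grid adapted to such functions, controls the Taylor remainder in each cell, estimates all higher derivatives of the potential, and shows that well-behavedness survives sums and differentiation. We replace all of this by one elementary inequality about a product of linear factors (Lemma~\ref{lm:newman}).

Like~\cite{GGH26}, we rely on linear programming and on the standard solver for polynomial inequalities in a constant number of variables. We call the solver once, and we use no result of~\cite{GGH26}. That paper also treats abstract well-behaved families, strong approximation and hardness, which we do not revisit.

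\subsection{Technical Overview}

The solver accepts any polynomial degree and any polynomial number of inequalities, provided that the number of variables is constant. What prevents us from applying it directly is that the force involves the $n$ distances $r_1,\dots,r_n$ to the charges, and each of them is a square root. We recall two ways of dealing with this, both discussed in~\cite{GGH26}.

\paragraph{\bf Attempt 1: New variables.}
Treating each $r_i$ as an unknown makes the system polynomial. However, it then has $d+n$ variables, and the solver's running time bound becomes exponential in $n$.

\paragraph{\bf Attempt 2: Polynomial approximation.}
Each $r_i^2$ is a polynomial in the position, so it would suffice to approximate $1/r$ by a polynomial in $r^2$. But the relevant values of $r$ span an exponentially large range, and over such a range this requires exponential degree. The grid of~\cite{GGH26} overcomes the difficulty by cutting the domain into pieces on which low degree is enough.

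\paragraph{\bf Our solution: Rational approximation.}
The solver handles rational functions just as well as polynomials, since positive denominators can be cleared, and rational functions cope with many scales at once. Split a polynomial $N$ into its even and odd parts, $N(r)=A(r^2)+rB(r^2)$. If $N(-r)=A(r^2)-rB(r^2)$ is negligible compared to $N(r)$, then
\[
    \frac1r\approx\frac{B(r^2)}{A(r^2)} .
\]
To make $N(-r)$ negligible over the whole range, give $N$ a multiple root at $-2^k$ for each relevant scale $2^k$. There are only polynomially many scales, so $N$ has polynomial degree. Substituting $B(r_i^2)/A(r_i^2)$ for $1/r_i$ removes all $n$ square roots and adds no variable.

\subsection{Further Related Work}

The approximation above is not new. It is Newman's construction for approximating $|x|$~\cite{New64}, and the optimal approximants go back to Zolotarev. Beigel, Reingold and Spielman~\cite{BRS95} used Newman's product with roots at powers of two, and then cleared denominators, to prove that \textsf{PP} is closed under intersection. Our Lemma~\ref{lm:newman} is essentially their estimate; see also~\cite{Wun12}. Rational approximations of the square root have served in other algorithms too, for example in~\cite{BG17,DMPST24}. From~\cite{GGH26} we keep the ideas of discarding a neighborhood of each charge, passing an approximate system to the solver, and moving the answer back into the polytope. What we add is the observation that Newman's approximation makes a single system sufficient. We know of no earlier proof of Theorem~\ref{thm:main} other than the original one.

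A separate line of work, which starts with Maxwell, asks how many equilibrium points there can be~\cite{GNS07,EFO26}. His proposed bound of $(n-1)^2$ was recently refuted~\cite{ABK26}. Our argument needs no information about the number of equilibria.

\section{Notation and Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ for the Euclidean norm and the associated operator norm. All input numbers are rational and written in binary. The dimension $d$ is a constant, and ``polynomial'' bounds refer to the bit-length of the input.

\paragraph{\bf Polynomials.}
A polynomial in $d$ variables is represented by the list of all its coefficients up to its degree. A product of polynomially many such polynomials can be expanded in polynomial time. Indeed, degrees add, and degree $\Delta$ allows at most $(\Delta+1)^d$ monomials. The coefficients stay short because, after scaling the factors to have integer coefficients, the sum of the absolute values of the coefficients is submultiplicative.

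We use the following classical result, in the same form as~\cite{GGH26}.\footnote{Its decision version would be enough. Our set $S$ lies in a known box, and $\bz$ can be found by repeatedly halving the box and keeping a half that meets $S$.}

\begin{theorem}[\cite{GV88,Ren92}]\label{thm:solver}
For fixed $d$, there is a polynomial-time algorithm that takes a rational $h>0$ and polynomials $p_1,\dots,p_s\in\bQ[x_1,\dots,x_d]$, and decides whether
$S=\{\bx\in\bR^d: p_1(\bx)\le0,\dots,p_s(\bx)\le 0\}$
is empty. If it is not, the algorithm returns $\bz\in\bQ^d$ with $\|\bz-\bx\|_\infty\le h$ for some $\bx\in S$.
\end{theorem}

\subsection{The Electrostatic Potential}

The charges have strengths $q_1,\dots,q_n\in\bQ\setminus\{0\}$ and distinct positions $\ba_1,\dots,\ba_n\in\bQ^d$. Let $r_i=r_i(\bx)=\|\bx-\ba_i\|$. The potential is $f(\bx)=\sum_i q_i/r_i$, and the force is
\begin{equation}\label{eq:force}
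    F(\bx)=-\nabla f(\bx)=\sum_{i\in[n]}F_i(\bx),
    \qquad F_i(\bx)=\frac{q_i(\bx-\ba_i)}{r_i^3},
    \qquad \|F_i(\bx)\|=\frac{|q_i|}{r_i^2}.
\end{equation}
These are undefined at the charges, so any bound on $\nabla f(\bx)$ includes the requirement that $\bx\notin\{\ba_1,\dots,\ba_n\}$.

\section{Computing Approximate Equilibria in Constant Dimension}

We now state and prove the main theorem of~\cite{GGH26} (Theorem~3.1 in the arXiv version).

\begin{theorem}\label{thm:main}
For every fixed $d\ge1$ there is a polynomial-time algorithm for the following task. The input consists of $n$ charges in $\bR^d$ with potential $f$, a system of linear inequalities defining a bounded set $X\subset\bR^d$, and numbers $\eps>\delta>0$. The algorithm
\begin{itemize}
    \item either returns a rational point $\by\in X$ with $\|\nabla f(\by)\|_\infty\le\eps$,
    \item or correctly reports that no $\bx\in X$ satisfies $\|\nabla f(\bx)\|_\infty\le\delta$.
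\end{itemize}
\end{theorem}

The set $X$ may contain charges, and it need not have full dimension. The argument has two parts.
\begin{description}
    \item[Step 1:] We approximate $1/r$ by a rational function of $r^2$, with exponentially small relative error over an exponentially large range.
    \item[Step 2:] We substitute this function into the force and solve the resulting system.
\end{description}

\subsection{Step 1: Newman's Approximation}

\begin{lemma}\label{lm:newman}
Given an integer $m\ge1$, we can compute in time polynomial in $m$ univariate polynomials $A,B$ with rational coefficients and degree $O(m^2)$ such that, for all $r\in[2^{-m},2^m]$,
\[
    A(r^2)>0\qquad\text{and}\qquad \left|1-\frac{rB(r^2)}{A(r^2)}\right|\le 2^{-m}.
\]
\end{lemma}

\begin{proof}
Define $A$ and $B$ by expanding the product
\[
    N(z)=\prod_{k=-m}^{m}(2^k+z)^{2m}=A(z^2)+zB(z^2).
\]
Let $r\in[2^{-m},2^m]$. The ratio $|2^k-r|/(2^k+r)$ is at most $1$ for every $k$. For $k=\lceil\log_2r\rceil$ we have $r\le2^k\le2r$, and the ratio is at most $1/3$. As the exponent $2m$ is even, it follows that $0\le N(-r)\le 9^{-m}N(r)$. Hence $2A(r^2)=N(r)+N(-r)\ge N(r)>0$, and
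\[
    0\le 1-\frac{rB(r^2)}{A(r^2)}=\frac{N(-r)}{A(r^2)}\le\frac{2N(-r)}{N(r)}\le 2\cdot9^{-m}\le2^{-m}.\qedhere
\]
\end{proof}

\subsection{Step 2: Application to the Force}

By linear programming we compute a box containing $X$, or find that $X$ is empty, in which case we are done. We can then compute a power of two $M\ge16$, of polynomial bit-length, that is an upper bound on each of
\[
    n,\quad d,\quad \delta,\quad \frac{3}{\eps-\delta},\quad |q_i|,\quad \frac1{|q_i|},\quad
    \frac{1}{\|\ba_i-\ba_{i'}\|}\ \ (i\ne i'),\quad r_i(\bx)\ \ (\bx\in X).
\]
Let
\[
    K=\{\bx\in X: r_i(\bx)\ge M^{-3}\text{ for all }i\in[n]\}.
\]
The next lemma says that restricting the search to $K$ loses nothing, and that points of $K$ can be rounded. We prove it after the theorem.

\begin{lemma}\label{lm:K}
\begin{enumerate}
    \item[(a)] If $\bx\in X$ and $\|F(\bx)\|_\infty\le\delta$, then $\bx\in K$.
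    \item[(b)] If $\bx\in K$ and $\|\by-\bx\|\le M^{-13}$, then $F(\by)$ is defined and $\|F(\by)-F(\bx)\|\le1/M$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A$ and $B$ from Lemma~\ref{lm:newman} with $m=9\log_2M$, and define
\[
    G(\bx)=\sum_{i\in[n]}F_i(\bx)\,\frac{r_iB(r_i^2)}{A(r_i^2)}
          =\sum_{i\in[n]}\frac{q_i(\bx-\ba_i)\,B(r_i^2)}{r_i^2\,A(r_i^2)} .
\]
On $K$, every $r_i$ lies in $[M^{-3},M]\subseteq[2^{-m},2^m]$. So Lemma~\ref{lm:newman} and \eqref{eq:force} give
\begin{equation}\label{eq:error}
    \|F(\bx)-G(\bx)\|\le 2^{-m}\sum_{i\in[n]}\frac{|q_i|}{r_i^2}\le M^{-9}\cdot M\cdot M\cdot M^6=\frac1M
    \qquad\text{for all }\bx\in K.
\end{equation}

\paragraph{\bf The System.}
Each $r_i^2$ is a quadratic polynomial in $\bx$. Therefore $D=\prod_i r_i^2A(r_i^2)$ and the coordinates $P_1,\dots,P_d$ of $D\cdot G$ are polynomials in $\bx$ of degree $O(nm^2)$, which we can expand in polynomial time. Since $D>0$ on $K$, the set
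\[
    S=\{\bx\in K:\|G(\bx)\|_\infty\le\delta+1/M\}
\]
is exactly the solution set of the polynomial system
\[
    \bx\in X,\qquad r_i^2\ge M^{-6}\ \ (i\in[n]),\qquad \pm P_j(\bx)\le(\delta+1/M)\,D(\bx)\ \ (j\in[d]).
\]
We apply Theorem~\ref{thm:solver} to this system with $h=M^{-14}$.

\paragraph{\bf The Output.}
By Lemma~\ref{lm:K}(a) and \eqref{eq:error}, every $\bx\in X$ with $\|F(\bx)\|_\infty\le\delta$ belongs to $S$. So if $S$ is empty, we report that there is no such point.

Otherwise we obtain a rational $\bz$ with $\|\bz-\bx\|_\infty\le h$ for some $\bx\in S$. The polytope $X\cap(\bz+[-h,h]^d)$ is nonempty, as it contains $\bx$. We find a rational point $\by$ in it by linear programming, and return $\by$. Since $\|\by-\bx\|\le2\sqrt d\,h\le M^{-13}$, Lemma~\ref{lm:K}(b) and \eqref{eq:error} yield
\[
    \|F(\by)\|_\infty\le\|G(\bx)\|_\infty+\|F(\bx)-G(\bx)\|+\|F(\by)-F(\bx)\|\le\delta+\frac3M\le\eps .
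\]

\paragraph{\bf Running Time.}
As $m=O(\log M)$ is polynomially bounded, the system and $h$ have polynomial size. The system has $d$ variables, so the call to the solver takes polynomial time, and so do the linear programs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:K}]
(a) Let $\ba_i$ be a charge nearest to $\bx$. For $i'\ne i$ we have $1/M\le\|\ba_i-\ba_{i'}\|\le2r_{i'}$, and so $\|F_{i'}(\bx)\|\le4M^3$. Also $\|F(\bx)\|\le\sqrt d\,\delta\le M^2$. Thus
\[
    \frac1{Mr_i^2}\le\|F_i(\bx)\|\le\|F(\bx)\|+\sum_{i'\ne i}\|F_{i'}(\bx)\|\le M^2+4M^4\le M^5,
\]
which gives $r_i\ge M^{-3}$.

(b) The Jacobian of $\bu\mapsto\bu/\|\bu\|^3$ is $(I-3\bu\bu^{\intercal}/\|\bu\|^2)/\|\bu\|^3$, which has operator norm $2/\|\bu\|^3$. The segment from $\bx$ to $\by$ stays at distance at least $M^{-3}/2$ from every charge. Along it, the Jacobian of $F$ therefore has norm at most $n\cdot M\cdot2(2M^3)^3\le16M^{11}\le M^{12}$. Integrating along the segment gives $\|F(\by)-F(\bx)\|\le M^{12}\cdot M^{-13}=1/M$.
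\end{proof}

\end{document}
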